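\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\textbf{Absolute moments of partial sums\\[4pt] do not characterize the normal law}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip10pt\noindent\textbf{Abstract}\vskip10pt

Braverman, Mallows and Shepp proved in 1995 that the standard normal law is the only symmetric law whose i.i.d.\ partial sums satisfy
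\[
\E|S_n|=\sqrt{2n/\pi}\qquad\text{for all } n\ge1,
\]
and left the general case open. We show that without symmetry the characterization is false. More generally, given any finite set of exponents $p>0$, we construct a continuum of purely atomic laws for which $\E|S_n|^p$ takes exactly its Gaussian value for every $n$ and every $p$ in the set. Thus the Peligrad--Utev characterization of Brownian motion has no analogue in discrete time. We also prove that the displayed identities do characterize the normal law among the laws that satisfy Cram\'er's condition and have all exponential moments.

\bigskip

\textit{Key words}: characterization of the normal law, absolute moments, random walk, Fourier--Stieltjes coefficients, Wolff series.

\textit{Mathematics Subject Classification}: 62E10, 60E10, 60G50.

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ random variables and $S_n=X_1+\cdots+X_n$. When $X$ is standard normal,
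\begin{equation}\label{bms}
\E|S_n|=\sqrt{2n/\pi}\qquad\text{for all } n\ge1 .
\end{equation}
Does (\ref{bms}) force $X$ to be normal? Braverman, Mallows and Shepp (1995), working on an inverse problem initiated by Klebanov, proved that it does when $X$ is symmetric. They described the general case as ``stubbornly'' open. They also found that the answer to such questions depends on the law. The symmetric Bernoulli law is determined by the sequence $\E|S_n|$ among all laws, while the two-sided exponential law shares its sequence with many others.

In continuous time the question was answered by Peligrad and Utev (2006), who confirmed a conjecture of Bryc and Peligrad. If a process starts at $0$, has independent increments, and its increments have the same $p$-th absolute moments as those of Brownian motion, for one $p\in[1,2)$, then it is a Brownian motion. Their argument examines arbitrarily short time intervals, where the jumps become negligible. It does not apply to a random walk, and to our knowledge the original question has remained unanswered.

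We answer it in the negative, for any finite set of exponents at once. The characteristic function of our example consists of disjoint translates of one nearly Gaussian bump. The $t$-th translate is multiplied by the Fourier coefficient $\hat f(t)$ of a probability measure $f$ on the circle. Up to small corrections, (\ref{bms}) then follows from the equations
\[
\sum_{t\ge1}t^{-2}\hat f(t)^n=0\qquad\text{for all } n\ge1 .
\]
Nontrivial atomic measures in the disc whose analytic moments vanish go back to Wolff (1921); see also Brown, Shields and Zeller (1960). We borrow from that theory the idea of cancelling inner atoms by lighter atoms placed further out. Our situation has three additional constraints. The weights are prescribed, the positions $\hat f(t)$ must form a positive definite sequence, and these positions must approach $1$ at a polynomial rate in order to absorb the error made in altering the Gaussian bump.

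In what follows $W$ is a standard normal variable and $\gamma(s)=e^{-s^2/2}$. We write $e(x)=\exp(2\pi\ii x)$. For a measure $f$ on $\R/\Z$ we put $\hat f(t)=\int e(tx)f(dx)$, $t\in\Z$, and for a density $q$ on $\R$ we put $\hat q(s)=\int e^{\ii sx}q(x)\,dx$. The integer part of $x$ is $[x]$.

Section 2 states the results and Section 3 proves them. Section 4 draws consequences for maxima of random walks and for processes with independent increments.

\section{Characterization Results}

Our main result is the following.

\begin{theorem}\label{main}
Let $\cP$ be a finite set of positive numbers and let $m_0$ be a positive integer. There is a random variable $X$ with a purely atomic law such that $\E X^l=\E W^l$ for $l=1,\ldots,m_0$ and
\begin{equation}\label{allp}
\E|S_n|^p=n^{p/2}\,\E|W|^p\qquad\text{for all } n\ge1 \text{ and all } p\in\cP .
\end{equation}
There is a continuum of such laws, and the standard normal law is a weak limit of them.
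\end{theorem}

The choice $\cP=\{1\}$ solves the problem of Braverman, Mallows and Shepp.

\begin{corollary}\label{corbms}
There are non-normal laws, with mean $0$ and variance $1$, that satisfy (\ref{bms}).
\end{corollary}

By the theorem of Braverman, Mallows and Shepp, none of these laws is symmetric. Also, $\cP$ cannot be replaced by an interval. In that case (\ref{allp}) would determine the laws of $|S_1|$ and $|S_2|$, so the characteristic function $\varphi$ of $X$ would satisfy $\RE\varphi=\gamma$ and $\RE\varphi^2=\gamma^2$, whence $\varphi=\gamma$.

The next theorem shows that a counterexample cannot be both smooth and light-tailed. It assumes no symmetry.

\begin{theorem}\label{positive}
Suppose that $\E e^{\theta X}<\infty$ for all real $\theta$ and that $\limsup_{s\to\infty}|\E e^{\ii sX}|<1$. If $\E|S_n|=\sqrt{2n/\pi}$ for all large $n$, then $X$ is standard normal.
\end{theorem}

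We do not know whether a non-normal solution of (\ref{bms}) can have a density.

Theorem \ref{main} will be deduced from a statement about measures on the circle.

\begin{proposition}\label{circle}
Let $\cN$ be a nonempty finite subset of $(1,\infty)$. There are $D>0$ and $\varepsilon>0$ with the following property. Suppose that $\kappa_\nu$ and $\kappa_{\nu,t}$ $(\nu\in\cN$, $t=1,2,\ldots)$ are signed Radon measures on $(0,1]$ with
\begin{equation}\label{small}
\int u\,d|\kappa_{\nu,t}|\le\varepsilon t^{-2},\qquad
\int_{\{u\ge1-x\}}u\,d|\kappa_\nu|\le\varepsilon x^D\quad(0<x\le1).
\end{equation}
Then there is a probability measure $f$ on $\R/\Z$, concentrated on the rationals, such that
\begin{equation}\label{wolff}
\sum_{t\ge1}t^{-\nu}\hat f(t)^n\Big(1+\int u^n\,d\kappa_{\nu,t}\Big)=\int u^n\,d\kappa_\nu
\qquad\text{for all } n\ge1,\ \nu\in\cN .
\end{equation}
\end{proposition}

\section{Proofs}

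Most of the work goes into Proposition \ref{circle}, so we describe its proof first. We cover $[0,1)$ by a chain of overlapping cells in the unit disc, shrinking geometrically towards $1$. The coefficients $\hat f(t)$ for which $t$ is divisible by exactly $k$ powers of a large integer $b$ will lie in the $k$-th cell. Most of them stay near its centre. Selected ones are arranged in rings that approach its boundary. A ring of $K$ equally spaced points with equal weights contributes nothing to the Taylor modes $1,\ldots,K-1$ of the cell, and small displacements of its points adjust these modes independently. We assign each mode to the ring that has the greatest influence on it, and determine all the displacements by a fixed point argument.

Until the end of the proof of Proposition \ref{circle}, $C$ and the constants in $O(\cdot)$ depend only on $\cN$. The integer $N$ is large in terms of $\cN$, and $C_N$ may depend on $N$ as well.

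\medskip
\textbf{Parameters.} Let $d$ be the cardinality of $\cN$, let $\nu_*$ and $\nu^*$ be its smallest and largest elements, and let $G=\{d+1,\ldots,2d\}$. Define
\[
N_1=N,\qquad N_{i+1}=[3N_i/2]\quad(i\ge1),\qquad N_0=N_7,
\]
\[
K_i=2^{N_i},\qquad \rho_i=1-K_i^{-7/8},\qquad \bar\rho_i=\rho_i(1+K_i^{-5})<1\qquad(i\ge0).
\]
Fix an integer $B\ge10$ with $B(\nu_*-1)\ge7+9\nu^*$, and put
\[
J_0=K_0^9,\qquad b=K_0^B,\qquad L_0=[K_0^{8+9\nu^*}]+1,\qquad L_1=NK_1,\qquad r=\frac1{10L_0},
\]
\[
\ell_1=3L_1,\qquad \ell_i=\ell_{i-1}+3N_i\quad(i\ge2),\qquad M_i=b^{\ell_i}\quad(i\ge1),\qquad J_i=M_{i-1}b^{2N_i}\quad(i\ge2).
\]
For large $N$ we have $K_0=K_7\ge K_1^{11}$, $\log b\le CN$ and $\ell_i\le3L_1+10N_i$.

The rings used for adjustments are those with index in $I=\{0,8,9,10,\ldots\}$. The rings $1,\ldots,7$ only serve to reach ring $8$, and ring $0$ is a much heavier substitute for ring $7$. For $i\in I$ and $\nu\in\cN$ let $V_i=V_i(\nu)=K_iJ_i^{-\nu}$. The choices of $b$ and $L_0$ give
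\begin{equation}\label{heavy}
b^{1-\nu}\le K_0^{-8}V_0,\qquad K_0/L_0\le K_0^{-8}V_0 .
\end{equation}

The first lemma compares the influence of the different rings on the $m$-th mode.

\begin{lemma}\label{dom}
For $m\ge1$ let $\Gamma_\nu(m)=\max_{i\in I}K_i^{-7}V_i\rho_i^m$, and let $i_\nu(m)$ be an index at which the maximum is attained. For every $i\in I$,
\begin{align}
V_i\bar\rho_i^{\,m}&\le 2K_i^{7}\,\Gamma_\nu(m)\qquad\text{for all } m\ge1,\label{dom1}\\
V_i\bar\rho_i^{\,m}&\le K_i^{-1}\Gamma_\nu(m)\qquad\text{for } m\ge K_i.\label{dom2}
\end{align}
In particular, $m<K_i$ if $i=i_\nu(m)$.
\end{lemma}

\textit{Proof.} The maximum exists because $V_i\to0$. If $m<K_i$, then $(1+K_i^{-5})^m\le2$, which gives (\ref{dom1}). Let $m\ge K_i$, and let $i'$ be the next element of $I$. Since $\rho_{i'}-\bar\rho_i\ge K_i^{-7/8}/2$, we have $(\rho_{i'}/\bar\rho_i)^m\ge\exp(K_i^{1/8}/2)$. On the other hand,
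\[
\log\big(K_iK_{i'}^7V_i/V_{i'}\big)\le C(N_i+\ell_{i'}\log b)\le C(L_1+N_i)N\le CN_i^2K_i^{1/11}.
\]
For large $N$ this is less than $K_i^{1/8}/2$ for all $i\in I$. Hence (\ref{dom2}) holds, and so does (\ref{dom1}) for these $m$. $\diamond$

\medskip
\textbf{Cells.} Let $Q=\{\xi\in\mathbb C:\mathrm{dist}(\xi,[-2,2])<1\}$. Let $\psi$ map the unit disc conformally onto $Q$, with $\psi(0)=0$ and $\psi'(0)>0$, and put $R(\xi)=|\psi^{-1}(\xi)|$. We use two classical facts. The boundary of $Q$ is Dini-smooth, so $\psi'$ extends to a continuous, zero-free function on the closed disc (Pommerenke (1992), Theorem 3.5). Hence $\psi$ and $\psi^{-1}$ are Lipschitz. Since $Q$ is convex, so are the sets $\{R\le\rho\}$, $\rho<1$ (Study's theorem; see Duren (1983), Section 2.5). By uniqueness of $\psi$, these sets are symmetric about both axes.

For $k\ge0$ put
\[
h_k=r(1-r)^k,\qquad c_k=h_0+\cdots+h_{k-1}=1-(1-r)^k .
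\]
The $k$-th \emph{cell} is $c_k+h_kQ$. It lies in the unit disc, because $c_k+3h_k\le1$.

The flat sides of $Q$ are there for the next lemma, which says that moving a point towards the origin keeps it inside the cells.

\begin{lemma}\label{rays}
Let $\rho_*<1$ be the larger of $1/2$ and the maximum of $R$ on the rectangle $|\RE\xi|\le2$, $|\IM\xi|\le1-r$. For each $k\ge0$ there are continuous functions $\chi_{k,0},\ldots,\chi_{k,k}:\mathbb C\to[0,1]$, with sum $1$, having the following property. If $\xi\in Q$, $0<u\le1$, $w=u(c_k+h_k\xi)$ and $\chi_{k,l}(w)>0$, then $w=c_l+h_l\xi'$ with $\xi'\in Q$ and $R(\xi')\le\max(R(\xi),\rho_*)$. If moreover $l\ge1$, then $u\ge r$.
\end{lemma}

\textit{Proof.} For $k=0$ take $\chi_{0,0}=1$; then $\xi'=u\xi$. For $k\ge1$ take a partition of unity in the variable $\RE w$, subordinate to the intervals
\[
(-\infty,2h_0),\qquad (c_l,c_l+2h_l)\quad(0<l<k),\qquad (c_k,\infty).
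\]
If $l=k$, then $0<\RE\xi'\le\RE\xi$ and $|\IM\xi'|\le|\IM\xi|$, so $R(\xi')\le R(\xi)$ by convexity and symmetry. Suppose $l<k$. As $c_k-3h_k>-2h_0$, we have $\RE w>-2h_0$, and therefore $|\RE\xi'|<2$. Also $|\IM\xi'|\le h_k/h_l\le1-r$. Hence $R(\xi')\le\rho_*$. Finally, $l\ge1$ implies $u\ge|w|>c_1=r$. $\diamond$

\medskip
\textbf{Frequencies.} We define finite sets $A_i$ of positive integers. Let
\[
A_{0,g}=\{gJ_0+a:1\le a\le K_0\}\quad(g\in G),\qquad A_1=A_1^*=\{1+ab:2\le a\le K_1+1\}.
\]
For $i\ge2$ and $g\in G$, let $A_{i,g}$ consist of the numbers
\begin{equation}\label{digits}
j=j'+M_{i-1}\sum_{0\le v<N_i-N_{i-1}}x_vb^v+gJ_i,\qquad j'\in A_{i-1}^*,\quad x_v\in\{0,1\},
\end{equation}
and put $A_i^*=A_{i,d+1}$. We call $j'$ the \emph{parent} of $j$. For $i\ne1$ let $A_i=\bigcup_{g\in G}A_{i,g}$. The sets $A_1$ and $A_{i,g}$ have $K_1$ and $K_i$ elements respectively, and
\begin{equation}\label{equal}
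j=gJ_i\,(1+O(K_i^{-8}))\qquad\text{for } j\in A_{i,g}.
\end{equation}
Moreover $A_0\subset(dJ_0,b/4)$, $A_1\subset(2b,b^2/2)$, and $A_i\subset(J_i,M_i/2)$ for $i\ge2$.

Choose numbers $\omega_j$ so that $j\mapsto\omega_j$ is a bijection from $A_1$ onto the $K_1$-th roots of unity, and from each $A_{i,g}$ onto the $K_i$-th roots of unity. For $i\ge2$ we can, and do, arrange that $|\omega_j-\omega_{j'}|\le2\pi/K_{i-1}$, where $j'$ is the parent of $j$.

Write a nonzero integer as $t=b^kj$ with $b\nmid j$, and call $k$ its \emph{class}. We say that $t$, and also $j$, is \emph{marked} if, for $i=0$ or $i=1$, one of $\pm j$ is congruent modulo $b^{2L_i}$ to an element of $A_i$. The four sets $\pm A_0$, $\pm A_1$ are pairwise disjoint modulo $b$, so the index $i$ and the sign are unique.

\begin{lemma}\label{unmarked}
An integer $j$ is unmarked in each of the following cases.

(a) $j\equiv x+x'b\pmod{b^2}$, where $0<|x|\le dJ_0$ and $|x'|\le1$.

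(b) $j\equiv\pm(j_1-j_2b^v)\pmod{b^{2L_i}}$, where $i\in\{0,1\}$, $j_1,j_2\in A_i$ and $1\le v<L_i$.
\end{lemma}

\textit{Proof.} In case (a), reduction modulo $b$ excludes $\pm A_0$. Reduction modulo $b^2$ excludes $\pm A_1$, because $|x+x'b|<2b$. In case (b), reduction modulo $b$ shows that a marking would give $j_1-j_2b^v\equiv j_3\pmod{b^{2L_i}}$ with $j_3\in A_i$. This is impossible, since $0<j_3<b^2$ and
\begin{equation}\label{cross}
-b^{L_i+1}<j_1-j_2b^v<-b.\qquad\diamond
\end{equation}

\medskip
A \emph{control} is a family $\delta=(\delta_{k,j})$ of complex numbers, indexed by $k\ge0$ and $j\in\bigcup_iA_i$, such that for $j\in A_i$ we have $|\delta_{k,j}|\le K_i^{-5}$ if $i\in I$, and $\delta_{k,j}=0$ otherwise. Given a control, put
\[
z_{k,j}=\psi\big(\rho_i\omega_j(1+\delta_{k,j})\big)\qquad(j\in A_i).
\]
The next lemma realizes these positions by the Fourier coefficients of a probability measure. Positivity is obtained by completing a square, a familiar device for trigonometric polynomials. The extra terms this creates will fall only on unmarked frequencies.

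\begin{lemma}\label{measure}
To each control $\delta$ there corresponds a probability measure $f$ on $\R/\Z$, concentrated on the rationals, such that each $\hat f(t)$ is continuous in $\delta$ for the product topology, and the numbers $\xi_{k,j}$ defined by
\[
\hat f(b^kj)=c_k+h_k\xi_{k,j}\qquad(k\ge0,\ j\ge1,\ b\nmid j)
\]
lie in $Q$ and have the following properties.

(a) If $j\in A_i$ with $i\in I$, then $\xi_{k,j}=z_{k,j}$.

(b) The other marked $j$ are partitioned into sets $E_i$, $i\in I$, not depending on $k$ or $\delta$, such that $R(\xi_{k,j})\le\bar\rho_i$ for $j\in E_i$ and $\sum_{j\in E_i}j^{-\nu}\le CK_i^{-8}V_i$ for $\nu\in\cN$.

(c) If $j$ is unmarked, then $|\xi_{k,j}|\le1/10$. If in addition $j<b$, then $|\xi_{0,j}|\le CK_0/L_0$.
\end{lemma}

\textit{Proof.} \emph{Construction.} For $s\ge0$ define trigonometric polynomials
\begin{align*}
U_{s,i}(x)&=\frac1{L_i}\sum_{\substack{k\ge0\\2L_i<s+1-k\le3L_i}}\ \sum_{j\in A_i}h_kz_{k,j}\,e(-b^kjx)&&(i=0,1),\\
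U_{s,i}(x)&=\sum_{j\in A_i}h_k(z_{k,j}-z_{k,j'})\,e(-b^kjx),\qquad k=s+1-\ell_i&&(i\ge2).
\end{align*}
In the second line $j'$ is the parent of $j$, and $U_{s,i}=0$ if $k<0$. The frequencies $b^kj$ of any one polynomial are distinct and lie in $(0,b^{s+1}/2)$. Let $\|U\|^2$ denote the sum of the squared moduli of the coefficients of $U$. Put
\[
\mu_{s,i}=h_s/8\quad(i=0,1),\qquad \mu_{s,i}=h_sK_{i-1}^{-1/20}\quad(i\ge2),
\]
\[
\Phi_s=h_s+\sum_{i\ge0}\Big(2\RE U_{s,i}+\frac{|U_{s,i}|^2-\|U_{s,i}\|^2}{\mu_{s,i}}\Big).
\]
Let $f_s$ be the measure with density $\Phi_s$ with respect to the uniform probability on $b^{-s-1}\Z/\Z$. Its total mass is $h_s$. Set $f=\sum_{s\ge0}f_s$, which has total mass $1$.

\emph{Positivity.} For $i=0,1$, the indices $k$ occurring in $U_{s,i}$ satisfy $h_k\le(1-r)^{-3L_0}h_s\le2h_s$. Therefore
\[
\|U_{s,i}\|^2\le Ch_s^2K_i/L_i .
\]
For $i\ge2$ we have $|z_{k,j}-z_{k,j'}|\le CK_{i-1}^{-7/8}$, since $\psi$ is Lipschitz. Also $K_i\le K_{i-1}^{3/2}$, and
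\[
h_k/h_s\le(1-r)^{-3L_1-15N_{i-1}}\le2K_{i-1}^{1/16}.
\]
Hence
\[
\|U_{s,i}\|\le Ch_sK_{i-1}^{1/16+3/4-7/8}\le\mu_{s,i}\qquad(i\ge2).
\]
Since $2\RE U+|U|^2/\mu\ge-\mu$, we obtain, for large $N$,
\[
\Phi_s\ge h_s-\sum_i\big(\mu_{s,i}+\|U_{s,i}\|^2/\mu_{s,i}\big)\ge h_s/4 .
\]
So $f$ is a probability measure. Each $f_s$ depends continuously on finitely many $\delta_{k,j}$, and $|\hat f_s|\le h_s$. This proves the continuity assertion.

We now compute $\hat f(t)$ for $t$ of class $k$. The constant terms of the $\Phi_s$ contribute $\sum_{s<k}h_s=c_k$.

\emph{The quadratic terms.} The term $(|U_{s,i}|^2-\|U_{s,i}\|^2)/\mu_{s,i}$ contributes only if
\[
t\equiv b^{k_1}j_1-b^{k_2}j_2\pmod{b^{s+1}}
\]
for two distinct frequencies of $U_{s,i}$. This forces $s\ge k$. We claim that $t$ is then unmarked. There are three cases.
\begin{itemize}
\item $k_1\ne k_2$. Then $i\in\{0,1\}$ and $k=\min(k_1,k_2)$, and Lemma \ref{unmarked}(b) applies.
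\item $k_1=k_2$ and $i=0$. Then $0<|j_1-j_2|\le dJ_0$, so $k=k_1$ and Lemma \ref{unmarked}(a) applies.
\item $k_1=k_2$ and $i\ge1$. Subtract the base $b$ digits of $j_1$ and $j_2$ position by position. The digits can differ only at position $1$, at the positions of the binary digits $x_v$ in (\ref{digits}) for the levels $2,\ldots,i$, and, if $i\ge2$, at the leading position. So the first nonzero difference occurs at a position $v\ge1$ that belongs to a fixed set of at most $N_i$ positions, and $v=1$ if $i=1$. This difference is at most $dJ_0$ in modulus, the next one is $0$ or $\pm1$, and $k_1+v+2\le s+1$. Thus $k=k_1+v$ and Lemma \ref{unmarked}(a) applies.
\end{itemize}

Next we bound the contributions to a fixed $t$. Let $i\in\{0,1\}$. A contributing pair contains a frequency of class $k$ or $k-1$, and either member of the pair determines the other. So there are at most $CK_i$ pairs for each of at most $L_i+1$ values of $s$. Each pair contributes at most $Ch_k/L_i^2$, for a total of at most $Ch_kK_i/L_i$.

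Let $i\ge2$. By the third case, at most $N_i$ values of $s$ contribute. By the Cauchy--Schwarz inequality each gives at most $\|U_{s,i}\|^2/\mu_{s,i}\le h_kK_{i-1}^{-1/20}$. Altogether the quadratic terms contribute at most
\[
Ch_k\Big(K_0/L_0+1/N+\sum_{i\ge2}N_iK_{i-1}^{-1/20}\Big)\le h_k/10 .
\]
If $1\le t<b$, then only $i=0$ can contribute. Indeed, the third case gives $k\ge1$, and the first case with $i=1$ is excluded by (\ref{cross}).

\emph{The linear terms.} Every element of $A_i$, $i\ge2$, is congruent modulo $M_1$ to an element of $A_1$. Hence the terms $2\RE U_{s,i}$ contribute only to marked frequencies, and (c) is proved.

Now let $j\ge1$ be marked, with $j\equiv j^\circ\pmod{b^{2L_i}}$, $j^\circ\in A_i$, $i\in\{0,1\}$. (The other sign leads to the complex conjugate values.) The polynomials $U_{s,i}$ contribute $z_{k,j^\circ}/L_i$ to $\xi_{k,j}$ for each $u\in(2L_i,3L_i]$ such that $j\equiv j^\circ\pmod{b^u}$. Their total contribution is $\theta z_{k,j^\circ}$ with $0\le\theta\le1$, and $\theta=1$ if $j\equiv j^\circ\pmod{b^{3L_i}}$.

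There are further contributions only if $j$ is congruent modulo $M_l$ to some $j''\in A_l$ with $l\ge2$. Take the largest such $l$. It exists because $A_l\subset(J_l,M_l/2)$ and $J_l\to\infty$. Then $j$ is also congruent to each ancestor of $j''$, modulo the corresponding modulus, and the contributions telescope to $\xi_{k,j}=z_{k,j''}$. If $j$ itself belongs to some $A_l$ with $l\ge2$, then $j''=j$, because $J_{l+1}>M_l$. This proves (a).

For $l\ge8$, let $E_l$ consist of the marked $j\notin A_l$ whose largest index, with either sign, is $l$. These $j$ lie in $2dK_l$ residue classes modulo $M_l$ and exceed $M_l/2$. As $M_l/J_l=b^{N_l}\ge K_l^8$,
\[
\sum_{j\in E_l}j^{-\nu}\le CK_lM_l^{-\nu}\le CK_l^{-8}V_l .
\]
Let $E_0$ consist of the marked $j$ not yet accounted for. They all exceed $b$, so their total weight is at most $Cb^{1-\nu}\le CK_0^{-8}V_0$ by (\ref{heavy}). The bounds on $R(\xi_{k,j})$ follow from the values found above, from $\rho_1<\cdots<\rho_7=\rho_0$, and from the convexity and symmetry of the sets $\{R\le\rho\}$. $\diamond$

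\vskip8pt
\textbf{Proof of Proposition \ref{circle}.} \emph{Step 1: the unknowns.} The generalized Vandermonde matrix $(g^{-\nu})_{g\in G,\,\nu\in\cN}$ is invertible. So there are real numbers $v_{\nu,g}$ with $\sum_{g\in G}v_{\nu,g}\,g^{-\nu'}=\mathbf 1_{\{\nu=\nu'\}}$ for $\nu,\nu'\in\cN$. Let $\mathcal Y$ be the set of complex families $y=(y_{\nu,k,m})$, indexed by $\nu\in\cN$, $k\ge0$, $m\ge1$, such that
\[
|y_{\nu,k,m}|\le K_{i_\nu(m)}^{-7}.
\]
This set is convex, and compact and metrizable in the product topology. For $y\in\mathcal Y$ put
\begin{equation}\label{control}
\delta_{k,j}=\sum_{\nu\in\cN}v_{\nu,g}\sum_{m:\ i_\nu(m)=i}y_{\nu,k,m}\,\omega_j^{-m}\qquad(j\in A_{i,g},\ i\in I).
\end{equation}
By Lemma \ref{dom}, only modes $m<K_i$ occur here. Hence $|\delta_{k,j}|\le CK_i^{-6}\le K_i^{-5}$, and (\ref{control}) defines a control. Let $f$ be the measure given by Lemma \ref{measure}.

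\emph{Step 2: expansion in modes.} For $n\ge1$ write
\[
(c_k+h_k\psi(\zeta))^n=c_k^n+\sum_{m\ge1}F_{k,m}(n)\zeta^m .
\]
Cauchy's estimate gives $|F_{k,m}(n)|\le1$. Put $\zeta_*=\psi^{-1}(1)$. Since $c_0=0$ and $c_{k+1}=c_k+h_k\psi(\zeta_*)$, every $w=c_l+h_l\xi$ with $\xi\in Q$ satisfies
\begin{equation}\label{read}
w^n=\sum_{m\ge1}F_{l,m}(n)\,\psi^{-1}(\xi)^m+\sum_{k<l}\ \sum_{m\ge1}F_{k,m}(n)\,\zeta_*^m .
\end{equation}
When we use (\ref{read}), we say that $w$ is \emph{read in cell} $l$. We read the points occurring in (\ref{wolff}) as follows.
\begin{itemize}
\item[(i)] The point $\hat f(b^kj)$ is read in cell $k$, unless $j$ is unmarked and $k\ge1$. In that case it is read in cell $k-1$, where its coordinate is $1+(1-r)\xi_{k,j}$.
\item[(ii)] The point $w=u\hat f(t)$, with $t$ of class $k$, is read in cell $l$ with weight $\chi_{k,l}(w)$, for $l=0,\ldots,k$.
\item[(iii)] On the right side of (\ref{wolff}), $u\in[c_l,c_{l+1})$ is read in cell $l$. By (\ref{small}), $\kappa_\nu$ has no mass at $1$.
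\end{itemize}
After collecting terms, the left side of (\ref{wolff}) minus the right side becomes
\begin{equation}\label{modes}
\sum_{k\ge0}\sum_{m\ge1}b^{-k\nu}B_{\nu,k,m}(y)\,F_{k,m}(n),
\end{equation}
with coefficients $B_{\nu,k,m}(y)$ that do not depend on $n$.

The estimates in Step 3 show that the moduli of all the contributions to $B_{\nu,k,m}$ add up to at most $C_N\sum_{i\in I}V_i\bar\rho_i^{\,m}$. This bound is summable in $m$, because $V_i/(1-\bar\rho_i)\le CK_i^2/J_i$ and $J_i\ge K_i^9$. So the rearrangement is legitimate. The individual bounds do not depend on $y$, so $B_{\nu,k,m}$ is continuous on $\mathcal Y$ by dominated convergence. It suffices to find $y$ for which all the $B_{\nu,k,m}(y)$ vanish.

\emph{Step 3: estimates.} Fix $\nu,k,m$ and write $\Gamma=\Gamma_\nu(m)$. We take $N$ so large that $\rho_0\ge1/2$ and $R\le\rho_0$ at all points within distance $1/10$ of $[0,1]$. We first go through the points of type (i). Frequencies of class less than $k$ contribute nothing to $B_{\nu,k,m}$.

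The frequencies $b^kj$ with $j\in A_i$, $i\in I$, contribute
\[
\Sigma_i=\sum_{j\in A_i}j^{-\nu}\rho_i^m\omega_j^m(1+\delta_{k,j})^m .
\]
If $m\ge K_i$, then $|\Sigma_i|\le CV_i\bar\rho_i^{\,m}\le CK_i^{-1}\Gamma$ by (\ref{dom2}). If $m<K_i$, then $(1+\delta_{k,j})^m=1+m\delta_{k,j}+O(K_i^{-8})$. Using (\ref{equal}), (\ref{control}), the orthogonality of the roots of unity on each $A_{i,g}$, and the definition of $v_{\nu,g}$, we get
\[
\Sigma_i=V_i\rho_i^m\big(m\,y_{\nu,k,m}\mathbf 1_{\{i=i_\nu(m)\}}+O(K_i^{-8})\big).
\]
So in both cases
\[
\Sigma_i=mK_i^7\,\Gamma\,y_{\nu,k,m}\mathbf 1_{\{i=i_\nu(m)\}}+O(K_i^{-1}\Gamma).
\]

The frequencies $b^kj$ with $j\in E_i$ contribute at most $CK_i^{-8}V_i\bar\rho_i^{\,m}\le CK_i^{-1}\Gamma$, by (\ref{dom1}).

The unmarked frequencies of class $k$ contribute only if $k=0$. Treating $j>b$ and $j<b$ separately, and using Lemma \ref{measure}(c) and $R(\xi)\le C|\xi|$, we bound their contribution by
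\[
C(b^{1-\nu}+K_0/L_0)\rho_0^m\le CK_0^{-1}\Gamma .
\]
Here the last inequality is (\ref{heavy}).

A frequency $t$ of class greater than $k$ is read either in a cell $l>k$, or in cell $k$ with a coordinate within $1/10$ of $1$. In both cases it contributes at most $b^{k\nu}t^{-\nu}\rho_0^m$. The total is at most $Cb^{-\nu}\rho_0^m\le CK_0^{-1}\Gamma$.

We turn to the points of type (ii). Let $t=b^{k'}j$. Only $k'\ge k$ matters. Put $\bar R=\max(R(\xi_{k',j}),\rho_*)$, and note that $\bar R\ge|\zeta_*|$. When $w=u\hat f(t)$ is read in a cell $l$ allowed by Lemma \ref{rays}, the coefficient of $F_{k,m}(n)$ in (\ref{read}) is at most $C_Nu\bar R^m$ in modulus. For $l\ge1$ this holds because $u\ge r$. For $l=0$ it holds because the coordinate $\xi'$ of $w$ satisfies both $R(\xi')\le\bar R$ and $R(\xi')\le Cu/r$, and $\bar R\ge1/2$. Since $j^{-2}\le K_i^{-8}$ on $A_i$ for $i\in I$, (\ref{small}) and Lemma \ref{measure} bound the total contribution by
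\[
C_N\varepsilon\sum_{k'\ge k}b^{(k-k')\nu}\Big(\rho_*^m+\sum_{i\in I}K_i^{-8}V_i\bar\rho_i^{\,m}\Big)\le C_N\varepsilon\,\Gamma .
\]
We used (\ref{dom1}) and the inequality $\rho_*^m\le C_N\Gamma$, which holds because $\rho_i\ge\rho_*$ for some $i\in I$.

For the points of type (iii), choose $D$ with $(1-r)^D\le b^{-\nu^*}$. Only $u\ge c_k$ matters, and the coordinates lie in $[0,1]$. As in the preceding paragraph, the coefficient of $F_{k,m}(n)$ is at most $C_Nu\rho_0^m$. By (\ref{small}), the contribution is at most
\[
C_Nb^{k\nu}\varepsilon(1-r)^{kD}\rho_0^m\le C_N\varepsilon\,\Gamma .
\]

\emph{Step 4: the fixed point.} We have shown that
\[
B_{\nu,k,m}(y)=\Gamma_\nu(m)\big(mK_{i_\nu(m)}^7\,y_{\nu,k,m}+\mathcal E_{\nu,k,m}(y)\big),\qquad
|\mathcal E_{\nu,k,m}(y)|\le C\sum_{i\in I}K_i^{-1}+C_N\varepsilon .
\]
Choose first $N$ large and then $\varepsilon$ small, so that the last bound is at most $1$. Then
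\[
y\longmapsto\Big(-m^{-1}K_{i_\nu(m)}^{-7}\,\mathcal E_{\nu,k,m}(y)\Big)_{\nu,k,m}
\]
is a continuous map of $\mathcal Y$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. There all the coefficients in (\ref{modes}) vanish, which proves (\ref{wolff}). $\diamond$

\bigskip
To pass from the circle to the line we need a nearly Gaussian density whose Fourier transform has compact support. The last lemma provides one, and shows that the resulting errors have the form allowed in Proposition \ref{circle}.

\begin{lemma}\label{envelope}
Let $\cN$, $D$, $\varepsilon$ be as in Proposition \ref{circle}, and let $\beta\ge\nu^*+2D+5$ be an integer with $\beta\equiv1\pmod4$. For every sufficiently large real $T$ there is an even continuous probability density $q$ with the following properties.

(a) $q(x)=O((1+|x|)^{-\beta-1})$. The transform $\hat q$ is nonnegative and vanishes for $|s|\ge T/2$. Also $\hat q(s)=\gamma(s)+O(|s|^\beta)$ as $s\to0$, and $\hat q\to\gamma$ pointwise as $T\to\infty$.

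(b) Let $I_n=\int\hat q(s)^nds$. There are measures $\kappa_\nu$, $\kappa_{\nu,t}$ satisfying (\ref{small}) such that, for all $n,t\ge1$ and $\nu\in\cN$,
\begin{align}
\int_{-T/2}^{T/2}\hat q(s)^n(tT+s)^{-\nu}ds&=(tT)^{-\nu}I_n\Big(1+\int u^nd\kappa_{\nu,t}\Big),\label{side}\\
\int_0^\infty\big(\gamma(s)^n-\hat q(s)^n\big)s^{-\nu}ds&=T^{-\nu}I_n\int u^nd\kappa_\nu .\label{centre}
\end{align}
\end{lemma}

\textit{Proof.} In this proof the constants do not depend on $T$, $t$ or $n$. Fix a smooth function $\sigma_0$ on $[0,1/2)$ with positive derivative, equal to $x$ on $[0,1/4]$ and to $1/(1/2-x)$ near $1/2$. Fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Put $\eta=T^{-\nu^*-1}$ and
\[
\sigma(s)=T\sigma_0(s/T)+\eta s^{\beta-1}\chi(s),\qquad 0\le s<T/2 .
\]
Define $\hat q(s)=\exp(-\sigma(|s|)^2/2)$ for $|s|<T/2$ and $\hat q(s)=0$ otherwise. Let $q$ be the inverse Fourier transform of $\hat q$.

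(a) The difference $\hat q-\gamma$ vanishes for $1\le|s|\le T/4$. Its part on $|s|\ge T/4$ is smooth, and its derivatives of orders $0,\ldots,\beta+1$ have $L^1$ norm $O(e^{-T^2/40})$. Its part on $[-1,1]$ equals $-\eta|s|^\beta\chi(|s|)\gamma(s)$ plus a function supported in $[-1,1]$ with $C^{\beta+1}$ norm $O(\eta^2)$. Consequently
\[
q(x)=(2\pi)^{-1/2}e^{-x^2/2}+\eta H(x)+O\big(\eta^2(1+|x|)^{-\beta-1}\big),
\]
where $H$ is the inverse transform of $-|s|^\beta\chi(|s|)\gamma(s)$. The function $H$ is bounded. Integrating by parts $\beta+1$ times, and using $\ii^{\beta+1}=-1$, we find $x^{\beta+1}H(x)\to\beta!/\pi$ as $|x|\to\infty$. So for large $T$ the function $q$ is positive: the first term dominates on a fixed compact interval, and outside it the second term is positive and dominates the third. As $\hat q(0)=1$, $q$ is a probability density. The rest of (a) is clear.

(b) For large $T$ the function $\sigma(s)$ is increasing. We now regard $\sigma\in[0,\infty)$ as a variable, let $s=\tau(\sigma)$ be the inverse function, and put $\lambda=\sigma^2/2$. For $\sigma\le1$, the $l$-th derivative of $\tau(\sigma)-\sigma$ is $O(\eta\sigma^{\beta-1-l})$, $l=0,1,2$. On $[1,T/4]$ we have $\tau(\sigma)=\sigma$. Beyond $T/4$ we have $T/4\le\tau<T/2$, and $\tau'$, $\tau''$ are bounded.

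Consider the convolution algebra of signed Radon measures on $[0,\infty)$ with finite norm $\|\kappa\|=\int e^{-\lambda}d|\kappa|$. It is a Banach algebra with unit. Identify functions with densities and write $\tilde\kappa(n)=\int e^{-n\lambda}d\kappa$. The function $\vartheta(\lambda)=(\pi\lambda)^{-1/2}$ has norm $1$, and $\tilde\vartheta(n)=n^{-1/2}$. If $g$ is locally absolutely continuous, $g(0)=0$, and $\dot g=dg/d\lambda$ has finite norm, then
\begin{equation}\label{half}
n\tilde g(n)=\widetilde{\dot g}(n),\qquad \sqrt n\,\tilde g(n)=\widetilde{\vartheta*\dot g}\,(n)\qquad(n\ge1).
\end{equation}

Changing variables, we get $I_n=2\int_0^\infty e^{-n\lambda}\tau'(\sigma)\sigma^{-1}d\lambda$. Thus
\[
\sqrt{n/2\pi}\;I_n=1+\sqrt n\,\tilde g_0(n),\qquad g_0=\sqrt{2/\pi}\,(\tau'(\sigma)-1)/\sigma .
\]
The bounds on $\tau$ give $\|\dot g_0\|=O(\eta)$. By (\ref{half}) and a Neumann series, there is a measure $\alpha$ with $\|\alpha\|\le1$ and $1/I_n=\sqrt n\,\tilde\alpha(n)$ for all $n\ge1$.

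The left side of (\ref{side}) equals $(tT)^{-\nu}(I_n+\tilde g_t(n))$, where
\[
g_t=\Psi\Big(\frac{\tau(\sigma)}{tT}\Big)\frac{\tau'(\sigma)}{\sigma},\qquad \Psi(v)=(1+v)^{-\nu}+(1-v)^{-\nu}-2 .
\]
For $0\le v\le1/2$ we have $\Psi(v)=O(v^2)$ and $\Psi'(v)=O(v)$. Also $\tau(\sigma)=O(\sigma)$. Hence $g_t(0)=0$ and $|dg_t/d\sigma|\le C(tT)^{-2}(1+\sigma)$, so that $\|\dot g_t\|\le C(tT)^{-2}$. Let $\kappa_{\nu,t}$ be the image of $\alpha*\vartheta*\dot g_t$ under $u=e^{-\lambda}$. Then (\ref{side}) holds, and for large $T$ so does the first condition in (\ref{small}).

Finally, for $s>0$,
\[
\hat q(s)^n=\int_0^\infty ne^{-n\lambda}\mathbf 1_{\{s<\tau(\sigma)\}}d\lambda,\qquad
\gamma(s)^n=\int_0^\infty ne^{-n\lambda}\mathbf 1_{\{s<\sigma\}}d\lambda .
\]
By Fubini's theorem, the left side of (\ref{centre}) equals $n\tilde g(n)$, where
\[
g=\big(\tau(\sigma)^{1-\nu}-\sigma^{1-\nu}\big)/(\nu-1).
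\]
Here $g(0)=\dot g(0)=0$. For $\lambda\le1/2$ we have $\ddot g=O(\eta\lambda^{(\beta-5-\nu)/2})=O(\eta\lambda^D)$. The function $\ddot g$ vanishes for $1/2\le\lambda\le T^2/32$ and is bounded beyond that point. So $\|\ddot g\|=O(\eta)$. By (\ref{half}), equation (\ref{centre}) holds when $\kappa_\nu$ is the image of $T^\nu\alpha*\vartheta*\ddot g$ under $u=e^{-\lambda}$. This convolution has norm $O(1/T)$, and its total variation on $[0,x]$ is $O(x^D/T)$ for $x\le1/2$. The second condition in (\ref{small}) follows for large $T$. $\diamond$

\vskip8pt
\textbf{Proof of Theorem \ref{main}.} We may assume that $1\in\cP$. Let $\cN$ consist of the numbers $1+p$, where $p\in\cP$ is not an even integer. Take $D$ and $\varepsilon$ from Proposition \ref{circle}. Apply Lemma \ref{envelope} with $\beta>1+\max(m_0,\max\cP)$ and a large $T$. Let $f$ be the measure that Proposition \ref{circle} associates with the resulting $\kappa_\nu$ and $\kappa_{\nu,t}$. With $\Delta=2\pi/T$, define
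\[
P(X=\Delta x)=\Delta\,q(\Delta x)\,f(\{x\bmod1\}),\qquad x\in\mathbb Q .
\]
This use of Poisson summation is classical; compare Feller (1971), Section XIX.5. For each real $s$, the continuous periodic function
\[
x\longmapsto\sum_{l\in\Z}\Delta\,q(\Delta(x+l))\,e^{\ii s\Delta(x+l)}
\]
has Fourier coefficients $\hat q(s-tT)$, at most one of which is nonzero. So it equals $\sum_t\hat q(s-tT)e(tx)$. Integrating against $f$ gives
\begin{equation}\label{cf}
\varphi(s):=\E e^{\ii sX}=\sum_{t\in\Z}\hat f(t)\,\hat q(s-tT).
\end{equation}
In particular $\varphi(0)=1$, so we have indeed defined a probability law.

By Lemma \ref{envelope}(a), $X$ has finite moments of all orders less than $\beta$, and $\varphi(s)=\gamma(s)+O(|s|^\beta)$ near $0$. Hence $S_n$ and $\sqrt nW$ have the same moments of the integer orders less than $\beta$. This gives the assertion about $\E X^l$, and also (\ref{allp}) for even integers $p$.

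Let $p\in\cP$ not be an even integer, and put $\nu=1+p$. We use the standard formula (see von Bahr (1965))
\begin{equation}\label{vb}
C_p|x|^p=\int_0^\infty\Big(\cos sx-\sum_{0\le2l<p}\frac{(-1)^l(sx)^{2l}}{(2l)!}\Big)s^{-\nu}ds,\qquad C_p\ne0,
\end{equation}
whose integrand has constant sign. The terms of (\ref{cf}) are nonzero on disjoint intervals, so $\varphi(s)^n=\sum_t\hat f(t)^n\hat q(s-tT)^n$. By (\ref{vb}), (\ref{side}) and (\ref{centre}),
\begin{align*}
C_p\big(\E|S_n|^p-n^{p/2}\E|W|^p\big)&=\int_0^\infty\big(\RE\varphi(s)^n-\gamma(s)^n\big)s^{-\nu}ds\\
&=T^{-\nu}I_n\RE\Big[\sum_{t\ge1}t^{-\nu}\hat f(t)^n\Big(1+\int u^nd\kappa_{\nu,t}\Big)-\int u^nd\kappa_\nu\Big].
\end{align*}
The right side vanishes by (\ref{wolff}). This proves (\ref{allp}).

The law of $X$ is nondegenerate and concentrated on $(2\pi/T)\mathbb Q$. So two values of $T$ with irrational ratio give different laws, and we obtain a continuum of them. As $\varphi=\hat q$ on $[-T/2,T/2]$, these laws converge weakly to the law of $W$ when $T\to\infty$. $\diamond$

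\vskip8pt
\textbf{Proof of Theorem \ref{positive}.} The law of large numbers and the central limit theorem, with convergence of the first absolute moments, give $\E X=0$ and $\E X^2=1$. Let $M(\theta)=\E e^{\theta X}$, an entire function. Near $0$ the function $z(\theta)=\theta\,(2\theta^{-2}\log M(\theta))^{1/2}$ is analytic, with $z'(0)=1$ and $M=e^{z^2/2}$. Let $\theta(z)$ be its local inverse, and write
\[
1/\theta(z)=1/z+\sum_{l\ge0}a_lz^l .
\]
By (\ref{vb}) with $C_1=-\pi/2$,
\[
\pi\E|S_n|=\int_{\R}\big(1-M(\ii s)^n\big)s^{-2}ds=\ii\int_{\mathcal C}M(\theta)^n\,d(1/\theta),
\]
where $\mathcal C$ is the imaginary axis, oriented upwards and indented to the right of $0$. By Cram\'er's condition, the part of $\mathcal C$ outside a small fixed neighbourhood of $0$ contributes $O(e^{-cn})$ for some $c>0$. On the remaining part we use the variable $z$. The endpoints satisfy $\RE z^2<0$, so at the cost of another exponentially small error we may move this part to an indented segment of the imaginary $z$-axis. The term $1/z$ gives the Gaussian value. Thus, for a small $s_0>0$,
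\[
\pi\E|S_n|=\sqrt{2\pi n}-\int_{-s_0}^{s_0}e^{-ns^2/2}\sum_{l\ge1}la_l(\ii s)^{l-1}ds+O(e^{-cn}).
\]
If $l$ were the smallest odd index with $a_l\ne0$, the integral would be of exact order $n^{-l/2}$, contrary to the hypothesis. Therefore $1/\theta(z)-1/\theta(-z)=2/z$. Since $M(\theta(-z))=M(\theta(z))$, for $\theta$ near $0$ we have
\begin{equation}\label{invol}
M(\theta^*)=M(\theta),\qquad\text{where}\quad \theta^*=\theta+\frac{2\theta^2}{z(\theta)-2\theta}.
\end{equation}
This identity persists along any path on which $z(\theta)$ can be continued analytically and $z(\theta)\ne2\theta$.

On the real line $z(\theta)/\theta$ is analytic and positive, and it equals $1$ at $0$. If it reached the value $2$, then on approaching the first such point we would have $|\theta^*|\to\infty$. Hence $M(\theta^*)\to\infty$, since $X$ takes both signs, and this contradicts (\ref{invol}). So $M(\theta)\le e^{2\theta^2}$ for real $\theta$, and $M$ has order at most $2$.

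Suppose that $M$ has a zero, and let $\theta_0$ be one of smallest modulus. In the disc $|\theta|<|\theta_0|$ the function $\log M$ is analytic. Approach $\theta_0$ within this disc along a path that avoids the isolated zeros of $\log M$ and of $\log M-2\theta^2$. Then (\ref{invol}) holds along the path, and $|z(\theta)|$ is of exact order $|\log|\theta-\theta_0||^{1/2}$. It follows that $\theta^*\to\theta_0$ and $|\theta^*-\theta_0|/|\theta-\theta_0|\to\infty$. Hence $|M(\theta^*)/M(\theta)|\to\infty$, a contradiction. So $M$ has no zeros. By Hadamard's factorization theorem, $\log M$ is a polynomial of degree at most $2$, and thus $M(\theta)=e^{\theta^2/2}$. $\diamond$

\section{Application to random walks}

For a walk with integrable steps, the formula of Kac (1954) states that
\[
\E\max_{0\le k\le n}S_k=\sum_{k=1}^nk^{-1}\E S_k^+ ,
\]
where $S_0=0$. For centered steps, $\E S_k^+=\E S_k^-=\E|S_k|/2$. Corollary \ref{corbms} therefore shows that the expected extremes do not identify the Gaussian random walk either.

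\begin{corollary}
There is a random walk with purely atomic steps, of mean $0$ and variance $1$, such that for every $n\ge1$
\[
\E\max_{0\le k\le n}S_k=-\,\E\min_{0\le k\le n}S_k=\frac1{\sqrt{2\pi}}\sum_{k=1}^n\frac1{\sqrt k}\,.
\]
These are the values for the standard Gaussian random walk.
\end{corollary}

For the same walk, the normalizing sequence $\E|S_n|/\E|W|$ of Dehling, Denker and Philipp (1986) equals the standard deviation of $S_n$ for every $n$. So exact agreement of these two normalizations in the central limit theorem does not indicate normal summands.

We end by returning to continuous time. Theorem \ref{main} shows that the hypothesis of Peligrad and Utev (2006) cannot be restricted to a grid, however fine, even if finitely many exponents are used together.

\begin{corollary}
Let $m\ge1$ be an integer and let $\cP\subset(0,\infty)$ be finite. There is a non-Gaussian process $\{Y(t);\,t\ge0\}$ with independent increments and $Y(0)=0$ such that
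\[
\E|Y(s+t)-Y(s)|^p=t^{p/2}\,\E|W|^p
\]
for all $p\in\cP$ and all $s,t\in\{0,1/m,2/m,\ldots\}$.
\end{corollary}

\textit{Proof.} Take $X$ from Theorem \ref{main} and put $Y(t)=m^{-1/2}S_{[mt]}$. $\diamond$

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item von Bahr, B. (1965). On the convergence of moments in the central limit theorem. \textit{Ann. Math. Statist.} \textbf{36}, 808--818.
\item Braverman, M. Sh., Mallows, C. L. and Shepp, L. A. (1995). Characterization of probability law by absolute moments of its partial sums. \textit{Teor. Veroyatnost. i Primenen.} \textbf{40}, no.~2, 270--285.
\item Brown, L., Shields, A. and Zeller, K. (1960). On absolutely convergent exponential sums. \textit{Trans. Amer. Math. Soc.} \textbf{96}, 162--183.
\item Dehling, H., Denker, M. and Philipp, W. (1986). Central limit theorems for mixing sequences of random variables under minimal conditions. \textit{Ann. Probab.} \textbf{14}, 1359--1370.
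\item Duren, P. L. (1983). \textit{Univalent Functions}. Springer, New York.
\item Feller, W. (1971). \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, New York.
\item Kac, M. (1954). Toeplitz matrices, translation kernels and a related problem in probability theory. \textit{Duke Math. J.} \textbf{21}, 501--509.
\item Peligrad, M. and Utev, S. (2006). Another approach to Brownian motion. \textit{Stochastic Process. Appl.} \textbf{116}, 279--292.
\item Pommerenke, Ch. (1992). \textit{Boundary Behaviour of Conformal Maps}. Springer, Berlin.
\item Wolff, J. (1921). Sur les s\'eries $\sum A_k/(z-\alpha_k)$. \textit{C. R. Acad. Sci. Paris} \textbf{173}, 1057--1058 and 1327--1328.
\end{list}

\end{document}
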